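\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Return times and non-reversibility]
{On return times and non-reversibility of special flows over IETs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A10, 37E35}

\begin{abstract}
We give a short proof, without joinings, of the theorem of Berk and Fr\k{a}czek on special flows over interval exchange transformations (IETs) that are not isomorphic to their inverses. An isomorphism with the inverse flow must almost preserve the time of return along a rigid tower. Under a piecewise absolutely continuous roof this time drifts along orbits, and the drift reveals the direction of the flow. One sequence of towers serves for roofs with zero and with non-zero sum of jumps, and in both cases the assumptions on the roof are weakened.
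\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
By a theorem of Halmos and von Neumann \cite{HvN}, an ergodic system with discrete spectrum cannot be distinguished from its inverse. Anzai \cite{An} found the first system which can, and such systems later turned out to be generic, among automorphisms \cite{dJ} as well as among flows \cite{DR}. The question remains delicate for concrete flows, since a flow and its inverse have the same entropy and the same spectral invariants.

A measure-preserving flow $\{T_t\}_{t\in\re}$ is called \emph{isomorphic to its inverse} if some measure-preserving automorphism $\Phi$ satisfies
\begin{equation}\label{eq:rev}
\Phi\circ T_t=T_{-t}\circ\Phi\quad\text{for all }t\in\re.
\end{equation}
We study this property for the special flow $T^f$ over an IET $T$ of $[0,1)$ and under a piecewise absolutely continuous function $f>0$. As in \cite{BF}, the number $S(f)=\int_0^1Df(x)\,dx$ is called the \emph{sum of jumps} of $f$.

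Ryzhikov \cite{Ry} discovered that weak limits of off-diagonal $3$-self-joinings can detect the direction of time. Fr\k{a}czek, Ku{\l}aga and Lema\'nczyk \cite{FKL} developed this method for special flows over rotations, and Berk and Fr\k{a}czek \cite{BF} carried it over to almost every IET. It was later turned into a disjointness criterion in \cite{BFR}. The proof in \cite{BF} needs a limit theorem for $3$-joinings under partial rigidity and the ergodic decomposition of the limit. It then needs two different constructions of towers, in which the displacement of the tower has to be balanced against the part of the space that is not controlled.

The aim of this paper is to give a direct proof. Consider a tower of intervals of height $q$ which almost fills $[0,1)$ and whose base comes back shifted by a tiny fraction of its length. A point over $x$ returns close to itself after the time $f^{(q)}(x)$, the $q$-th Birkhoff sum of $f$. This time looks the same forwards and backwards, so $\Phi$ must almost preserve it. Consequently its increment over any chosen length of time has an almost symmetric distribution. On the other hand, $f^{(q)}(x)$ is essentially an explicit function of the horizontal position of $x$ in the tower, and the flow carries points slowly across the tower. Waiting until they have crossed a suitable fraction of it, we see an asymmetric increment. The waiting time is at our disposal, so no lower bound on the shift is needed.

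Several ingredients come from earlier work. That an increment of $f^{(q)}$ is the quantity to look at is an insight of \cite{FKL,BF}, where $f^{(q)}\circ T^q-f^{(q)}$ is used; along our towers that particular difference tends to zero. The towers are those of Veech \cite{Ve84}, and the comparison of Birkhoff sums level by level goes back to Katok \cite{Ka}. Placing typical discontinuities in prescribed parts of a tower is an idea of \cite{BF}, based there on a lemma of King. Following pairs of nearby points through a measurable isomorphism is familiar from Ratner's work \cite{Ra}. Kanigowski and Solomko \cite{KS} used it to show that the absolute value of the slope is an invariant of von Neumann flows with one discontinuity.

In Section~\ref{sec:preli} we fix notation. In Section~\ref{sec:crit} we show that return times are almost preserved and deduce a criterion for non-isomorphism with the inverse, Theorem~\ref{thm:crit}. In Section~\ref{sec:iets} we describe the towers and include their construction. In Section~\ref{sec:ac} we prove the main result. Here $S_d^0$ is the set of irreducible permutations of $d\ge2$ elements, $\Lambda^d$ is the open unit simplex, and $T_{\pi,\la}$ is the IET with permutation $\pi$ and length vector $\la$.

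\begin{theorem}\label{thm:main}
For every $\pi\in S_d^0$ and almost every $\la\in\Lambda^d$ there are sets $D^r_\la\subset[0,1)^r$, $r\geq 2$, of full Lebesgue measure with the following property. Let $f:[0,1)\to\re_+$ be piecewise absolutely continuous, with discontinuity points $\beta_1,\ldots,\beta_r$ and corresponding jumps $c_1,\ldots,c_r$. Suppose that
\begin{enumerate}
\item\label{case1} $S(f)\neq0$, or
\item\label{case2} $S(f)=0$, $c_i+c_j\neq0$ for some $i\neq j$, and $(\beta_1,\ldots,\beta_r)\in D^r_\la$.
\end{enumerate}
Then the special flow $T_{\pi,\la}^f$ is not isomorphic to its inverse.
\end{theorem}

This contains Theorem~1.1 of \cite{BF}. There, in case \eqref{case1}, $f$ is also required to be absolutely continuous over the exchanged intervals. In case \eqref{case2} it is required that $r\ge3$ and that no two jumps are opposite. Note that for $r\ge3$ our condition on the jumps always holds, because three non-zero numbers cannot be pairwise opposite. The only outside results we use are Birkhoff's theorem, the ergodicity of almost every IET, and the properties of Rauzy--Veech induction listed in Section~\ref{sec:iets}. All of these are used in \cite{BF} or underlie the results quoted there.

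\section{Preliminaries}\label{sec:preli}
\subsection{Special flows}
Let $X=[0,1)$ with Lebesgue measure $\mu$, let $T$ be an ergodic automorphism of $(X,\mu)$, and let $f:X\to\re_+$ be measurable and strictly positive, with $M:=\sup f<\infty$. The Birkhoff sums $f^{(k)}$, $k\in\z$, are determined by $f^{(0)}=0$ and $f^{(k+1)}=f^{(k)}+f\circ T^k$. The special flow acts on $X^f=\{(x,s):0\le s<f(x)\}$ by
\begin{equation}\label{eq:flow}
T^f_t(x,s)=\big(T^kx,\,s+t-f^{(k)}(x)\big),\quad\text{where }f^{(k)}(x)\le s+t<f^{(k+1)}(x).
\end{equation}
Observe that $|f^{(k)}(x)-t|\le M$ in this formula. The flow preserves the normalized Lebesgue measure $\mu^f$ on $X^f$. For almost every $x$, the point $x$ is not periodic and $f^{(k)}(x)/k\to\int f\,d\mu$ as $k\to\pm\infty$; the remaining orbits will be ignored.

We write $|z-w|$ for the Euclidean distance in the plane. A function on $X$ is also regarded as a function of $(x,s)$. Since $f$ is bounded, convergence in measure on $X$ implies convergence in measure on $X^f$.

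\begin{remark}\label{rem:null}
We will apply \eqref{eq:rev} at a time depending on the point. This is legitimate even if \eqref{eq:rev} is only assumed almost everywhere for each $t$. By Fubini's theorem, the set $Y$ of points $z$ such that $\Phi T_tz=T_{-t}\Phi z$ for almost all $t$ has full measure. If $z$ and $T_\tau z$ both lie in $Y$, then for almost all $t$ we have $T_{-t}\Phi z=\Phi T_tz=T_{\tau-t}\Phi T_\tau z$. Hence $\Phi T_\tau z=T_{-\tau}\Phi z$.
\end{remark}

\subsection{Rigidity}
Let $\{q_n\}$ be a sequence of natural numbers such that
\begin{equation}\label{eq:rigid}
T^{q_n}x-x\to0\quad\text{in measure.}
\end{equation}
The maps $U_n(x,s)=(T^{q_n}x,s)$ preserve Lebesgue measure on $Q=X\times[0,M)$, and $U_n^{\pm1}\to Id$ in measure. It follows that
\begin{equation}\label{eq:lusin}
F\circ U_n^{\pm1}\to F\quad\text{in measure, for every }F\in L^1(Q).
\end{equation}
Indeed, $F\circ U_n^{\pm1}\to F$ in $L^1$ when $F$ is uniformly continuous, and such functions are dense in $L^1(Q)$. Moreover, by \eqref{eq:flow},
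\begin{equation}\label{eq:return}
U_nz=T^f_{f^{(q_n)}(z)}\,z\quad\text{whenever }z\in X^f\text{ and }U_nz\in X^f.
\end{equation}

\section{A non-reversibility criterion for special flows}\label{sec:crit}
Throughout this section we assume \eqref{eq:rigid}. We also assume that there are real numbers $a_n$ and uniformly bounded measurable functions $G_n:X\to\re$ such that
\begin{equation}\label{eq:G}
f^{(q_n)}-a_n-G_n\to0\quad\text{and}\quad f^{(q_n)}\circ T^{-q_n}-a_n-G_n\to0\quad\text{in measure.}
\end{equation}
Thus the forward and the backward return time are both close to $a_n+G_n$.

\begin{lemma}\label{lem:key}
If $\Phi$ is an isomorphism between $T^f$ and its inverse, then $G_n\circ\Phi-G_n\to0$ in measure.
\end{lemma}
\begin{proof}
Apply \eqref{eq:lusin} to the indicator of $X^f$. We see that $U_n^{-1}z$ and $U_n\Phi z$ belong to $X^f$ for all $z\in X^f$ outside a set whose measure tends to zero. For almost every such $z$, by \eqref{eq:return} and Remark~\ref{rem:null},
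\[
\Phi U_n^{-1}z=T^f_{f^{(q_n)}(U_n^{-1}z)}\Phi z\quad\text{and}\quad U_n\Phi z=T^f_{f^{(q_n)}(\Phi z)}\Phi z.
\]
Therefore
\begin{equation}\label{eq:e}
\Phi U_n^{-1}z=T^f_{e_n(z)}U_n\Phi z,\quad\text{where }e_n:=f^{(q_n)}\circ U_n^{-1}-f^{(q_n)}\circ\Phi.
\end{equation}
By \eqref{eq:G}, $e_n-(G_n-G_n\circ\Phi)\to0$ in measure. So we have to prove that $e_n\to0$ in measure, and we already know that $\mu^f(|e_n|>C)\to0$ for some constant $C$.

Let
\[
\eta(x)=\min\Big(\{1\}\cup\big\{|T^kx-x|:k\ne0,\ |f^{(k)}(x)|\le C+M\big\}\Big).
\]
For almost every $x$ this is the minimum of finitely many positive numbers. If $w=(x,s)\in X^f$ and $|t|\le C$, then either $T^f_tw=(x,s+t)$, or the first coordinate of $T^f_tw$ differs from $x$ by at least $\eta(x)$. In both cases $\min(|t|,\eta(w))\le|T^f_tw-w|$. In view of \eqref{eq:e}, outside a set whose measure tends to zero we have
\[
\min\big(|e_n(z)|,\,\eta(U_n\Phi z)\big)\le|\Phi U_n^{-1}z-U_n\Phi z|.
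\]
Now $U_n\circ\Phi\to\Phi$ in measure. Also $\Phi\circ U_n^{-1}\to\Phi$ in measure, by \eqref{eq:lusin} applied to the two coordinates of $\Phi$ (extended by zero to $Q$). Hence the right-hand side tends to zero in measure. Finally, \eqref{eq:lusin} gives $\eta\circ U_n\circ\Phi\to\eta\circ\Phi>0$ in measure, and so $e_n\to0$.
\end{proof}

\begin{theorem}\label{thm:crit}
Assume \eqref{eq:rigid} and \eqref{eq:G}. Let $\{t_n\}$ be any real sequence and put $H_n=G_n\circ T^f_{t_n}-G_n$. Suppose that there are a finite set $A\subset\re$ with $0\notin A+A$ and measurable sets $W_n\subset X^f$ such that
\[
\liminf_{n\to\infty}\mu^f(W_n)>\tfrac12\quad\text{and}\quad\chi_{W_n}\dist(H_n,A)\to0\ \text{ in measure.}
\]
Then $T^f$ is not isomorphic to its inverse.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ is such an isomorphism. The maps $\Psi_n=T^f_{-t_n}\circ\Phi=\Phi\circ T^f_{t_n}$ preserve $\mu^f$, and by Lemma~\ref{lem:key}
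\[
H_n+H_n\circ\Psi_n=(G_n\circ\Phi-G_n)-(G_n\circ\Phi-G_n)\circ T^f_{t_n}\to0\quad\text{in measure.}
\]
However, the measure of $W_n\cap\Psi_n^{-1}W_n$ is bounded away from zero for large $n$, and on this set the distance from $H_n+H_n\circ\Psi_n$ to $A+A$ tends to zero in measure. This contradicts $0\notin A+A$.
\end{proof}

\section{Interval exchange transformations}\label{sec:iets}
Fix $\pi\in S_d^0$. For almost every $\la\in\Lambda^d$ the IET $T=T_{\pi,\la}$ is ergodic \cite{Ma,Ve82}, and its Rauzy--Veech induction can be iterated indefinitely. The induction yields intervals $I^k=[0,|\la^k|)$, where $|\la^k|=\sum_j\la^k_j\to0$, such that the first return map of $T$ to $I^k$ is $T_{\pi^k,\la^k}$. Let $I^k_1,\ldots,I^k_d$ be the intervals it exchanges, from left to right. We need three standard facts, see \cite{Ve82,Vi}.
\begin{enumerate}[(R1)]
\item The return time to $I^k$ has a constant value $s^k_j$ on $I^k_j$, and $T^i$ is a translation on $I^k_j$ for $0\le i\le s_j^k$. The intervals $T^iI^k_j$, $0\le i<s^k_j$, $1\le j\le d$, form a partition of $[0,1)$.
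\item There are $m\ge1$ and an invertible matrix $B$ with positive integer entries, depending only on $\pi$, with the following property. If $\pi^k=\pi$ and $\la^k=B\la'$ with $\la'\in\re_+^d$, then $\la^{k+m}=\la'$ and $s_j^{k+m}=\sum_is^k_iB_{ij}$.
\item For almost every $\la$, the sequence $(\pi^k,\la^k/|\la^k|)$ visits every non-empty open subset of $\{\pi\}\times\Lambda^d$ infinitely often. This follows from the recurrence and ergodicity of the normalized induction.
\end{enumerate}

The next statement is Theorem~1.4 of \cite{Ve84}, in the form given by its proof. We recall the argument for completeness.

\begin{proposition}[Veech]\label{prop:towers}
For almost every $\la\in\Lambda^d$ there are natural numbers $q_n$ and positive numbers $\ell_n\to0$, $\ep_n\to0$ such that, for $\Delta_n=[0,\ell_n)$,
\begin{enumerate}[(a)]
\item the maps $T^i$, $0\le i<q_n$, are translations on $\Delta_n$ with pairwise disjoint images;
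\item $q_n\ell_n\to1$;
\item $T^{q_n}x=x+\ep_n\ell_n$ for $x\in\Delta_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $b$ be the largest entry of $B$ and let $0<\de<1/2$. The vectors $B\la'/|B\la'|$ with $\la'\in\Lambda^d$ and $\la'_1>1-\de$ form a non-empty open subset of $\Lambda^d$. By (R3) and (R2), there are infinitely many $k$ such that $\la_1^k>(1-\de)|\la^k|$ and $s^k_j\le bs^k_1$ for all $j$. Put $\ell=\la^k_1$ and $q=s_1^k$. Then $|\la^k|-\ell<2\de\ell$, and (R1) gives (a) together with
\[
0\le1-q\ell=\sum_{j\ge2}s_j^k\la^k_j\le 2b\de\,q\ell\le2b\de.
\]
The map $T^q$ translates $[0,\ell)$ into $I^k$, hence by a number from $[0,2\de\ell)$. This number is not zero, as $T$ is ergodic. It remains to let $\de\to0$ and $k\to\infty$.
\end{proof}

From now on $T$ is an ergodic IET with a fixed sequence of such towers. The \emph{horizontal position} in the $n$-th tower is the function $u_n:[0,1)\to(0,1]$ given by
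\[
u_n\big(T^i(u\ell_n)\big)=u\quad\text{for }0<u<1,\ 0\le i<q_n,
\]
and by $u_n=1$ at all other points. By (c), each passage through the top of the tower adds $\ep_n$ to the position. Thus, if $x\in T^i\Delta_n$ with $0\le i<q_n$ and $u_n(x)<1$, then for every $k\in\z$
\begin{equation}\label{eq:drift}
u_n(T^kx)=u_n(x)+\ep_n\Big\lfloor\frac{i+k}{q_n}\Big\rfloor,\quad\text{provided this number lies in }(0,1).
\end{equation}
In that case $T^kx$ belongs to the level with number $i+k\bmod q_n$.

\begin{lemma}\label{lem:equi}
For every $h\in L^1(X,\mu)$ we have $\int_{\{u_n\in J\}}h\,d\mu\to|J|\int_X h\,d\mu$, uniformly over intervals $J\subset(0,1)$.
\end{lemma}
\begin{proof}
The set $\{u_n\in J\}$ occupies the proportion $|J|$ of each level. If $h$ is the indicator of an interval, then at most two levels meet this interval without being contained in it. Hence the two sides differ by at most $2\ell_n+(1-q_n\ell_n)$. Both sides are linear functionals of $h$ of norm at most one, and step functions are dense in $L^1$.
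\end{proof}

\begin{lemma}\label{lem:dense}
Let $D^r_\la$ be the set of $(\beta_1,\ldots,\beta_r)\in(0,1)^r$ such that every point of $[0,1]^r$ is the limit of a subsequence of $(u_n(\beta_1),\ldots,u_n(\beta_r))$. Then $D_\la^r$ has full Lebesgue measure.
\end{lemma}
\begin{proof}
Let $J=J_1\times\ldots\times J_r\subset(0,1)^r$ be an open box with rational vertices and let $E_n=\{u_n\in J_1\}\times\ldots\times\{u_n\in J_r\}$. By Lemma~\ref{lem:equi}, $Leb(E_n\cap K)\to Leb(J)Leb(K)$ for every box $K\subset[0,1)^r$, and therefore for every measurable $K\subset[0,1)^r$. Taking for $K$ the complement of $\bigcup_{n\ge N}E_n$, we see that this complement is null. So almost every point lies in infinitely many $E_n$. There are only countably many boxes $J$, and the lemma follows.
\end{proof}

\section{Piecewise absolutely continuous roof functions}\label{sec:ac}
Let $f:[0,1)\to\re_+$ be piecewise absolutely continuous and, as usual, right-continuous. Then $f$ is bounded and $Df$ is integrable. If $\beta_1,\ldots,\beta_r\in(0,1)$ are its discontinuities and $c_l=f(\beta_l)-f(\beta_l-)\ne0$ are its jumps, then
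\begin{equation}\label{eq:ftc}
f(y)-f(x)=\int_x^yDf\,d\mu+\sum_{x<\beta_l\le y}c_l\quad\text{for }x\le y.
\end{equation}
Passing to a subsequence of the towers, we may assume that
\begin{equation}\label{eq:v}
u_n(\beta_l)\to v_l\in[0,1]\quad\text{for }l=1,\ldots,r.
\end{equation}
The return time across the tower is described by the function
\[
g(u)=S(f)\,u+\sum_{v_l<u}c_l,\qquad 0<u\le1.
\]

\begin{lemma}\label{lem:profile}
Conditions \eqref{eq:rigid} and \eqref{eq:G} hold with $a_n=f^{(q_n)}(0)$ and $G_n=g\circ u_n$.
\end{lemma}
\begin{proof}
If $u_n(x)<1-\ep_n$, then $T^{q_n}x=x+\ep_n\ell_n$. Together with (b), this gives \eqref{eq:rigid}. To obtain \eqref{eq:G} it suffices, again by (b), to prove uniform convergence on $\{u_n\in K\}$ for each compact set $K\subset(0,1)\setminus\{v_1,\ldots,v_r\}$.

Let $u=u_n(x)\in K$, with $n$ large. Consider either of the orbit segments
\[
x,Tx,\ldots,T^{q_n-1}x\qquad\text{and}\qquad T^{-q_n}x,\ldots,T^{-1}x.
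\]
By \eqref{eq:drift}, it has exactly one point $x_j$ in each level $T^j\Delta_n$, and $|u_n(x_j)-u|\le\ep_n$. The left endpoint of this level is $T^j0$, so the set $E=\bigcup_{0\le j<q_n}(T^j0,x_j]$ satisfies
\begin{equation}\label{eq:E}
\{u_n\le u-\ep_n\}\subset E\subset\{u_n\le u+\ep_n\}.
\end{equation}
Summing \eqref{eq:ftc} over the levels, we get
\[
\sum_{0\le j<q_n}f(x_j)-a_n=\int_EDf\,d\mu+\sum_{\beta_l\in E}c_l.
\]
By \eqref{eq:E}, the sets $E$ and $\{u_n\le u\}$ differ by a set of measure at most $2\ep_n$. Hence, by Lemma~\ref{lem:equi}, the integral equals $S(f)u+o(1)$ uniformly in $x$. By \eqref{eq:v} and \eqref{eq:E}, once $n$ is large (depending only on $K$), we have $\beta_l\in E$ exactly when $v_l<u$. So the right-hand side equals $g(u)+o(1)$ uniformly in $x$.
\end{proof}

\begin{lemma}\label{lem:asym}
Suppose that for some $0<\kappa<1$ and some finite set $A\subset\re$ with $0\notin A+A$ we have
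\begin{equation}\label{eq:half}
Leb\big\{u\in(0,1-\kappa):g(u+\kappa)-g(u)\in A\big\}>\tfrac12.
\end{equation}
Then $T^f$ is not isomorphic to its inverse.
\end{lemma}
\begin{proof}
Since $g(u+\kappa)-g(u)$ is a step function of $u$, the set in \eqref{eq:half} contains a finite union $K$ of closed intervals such that $Leb(K)>1/2$ and $K+\kappa$ contains no $v_l$. Let
\[
W_n=\{z\in X^f:u_n(z)\in K\}\quad\text{and}\quad t_n=\frac{\kappa q_n}{\ep_n}\int_X f\,d\mu.
\]
Lemma~\ref{lem:equi} with $h=f$ gives $\mu^f(W_n)\to Leb(K)>1/2$.

For $z=(x,s)$, let $k_n=k_n(z)$ be the integer in \eqref{eq:flow} that corresponds to $t=t_n$. As $t_n\to\infty$ and $|f^{(k_n)}(x)-t_n|\le M$, Birkhoff's theorem gives $k_n/t_n\to1/\int f\,d\mu$. In other words, $\ep_nk_n/q_n\to\kappa$ almost everywhere. Since $K+\kappa$ is a compact subset of $(0,1)$, it follows from \eqref{eq:drift} that
\[
\chi_{W_n}\cdot\big(u_n\circ T^f_{t_n}-u_n-\kappa\big)\to0\quad\text{almost everywhere.}
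\]
The function $g$ is uniformly continuous on a neighbourhood of $K+\kappa$, and $g(u+\kappa)-g(u)\in A$ for $u\in K$. Therefore $\chi_{W_n}\dist(G_n\circ T^f_{t_n}-G_n,A)\to0$ almost everywhere. By Lemma~\ref{lem:profile}, Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\la$ be such that $T_{\pi,\la}$ is ergodic and Proposition~\ref{prop:towers} holds, and let $D^r_\la$ be the sets from Lemma~\ref{lem:dense}. These choices do not depend on $f$. In both cases we verify the assumption of Lemma~\ref{lem:asym}.

\emph{Case \eqref{case1}.} Take any subsequence satisfying \eqref{eq:v}, and put $\kappa=1/(2r+3)$ and $A=\{\kappa S(f)\}$. Then $0\notin A+A$. We have $g(u+\kappa)-g(u)=\kappa S(f)$ unless $[u,u+\kappa)$ contains some $v_l$. So the set in \eqref{eq:half} has measure at least $1-(r+1)\kappa>1/2$.

\emph{Case \eqref{case2}.} By the definition of $D^r_\la$, we can choose the subsequence so that $v_i=1/3$, $v_j=2/3$ and $v_l=1$ for all other $l$. Put $\kappa=1/3$ and $A=\{c_i,c_j\}$. Then $A+A=\{2c_i,2c_j,c_i+c_j\}$ does not contain $0$. The difference $g(u+\kappa)-g(u)$ equals $c_i$ on $(0,1/3)$ and $c_j$ on $(1/3,2/3)$. So the set in \eqref{eq:half} has measure $2/3$.
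\end{proof}

\begin{remark}
The condition on the jumps in case \eqref{case2} cannot be dropped. It fails only when $r\le1$, or when $r=2$ and $c_1=-c_2$. A step function $f$ of this kind is constant on an arc of the circle $\re/\z$ and on its complement. Let $T$ be an irrational rotation and let $\sigma$ be the reflection of the circle that preserves this arc. Then $(x,s)\mapsto(\sigma x,f(x)-s)$ is an isomorphism between $T^f$ and its inverse, cf.\ \cite[Section~2]{FKL}.
\end{remark}

\end{document}
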